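# A short proof of the Cox–Geiss reduction theorem for decoupling inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox and Geiss proved that a decoupling inequality for adapted Banach space valued sequences with prescribed conditional laws need only be tested on Haar-type sums of independent random variables. We give a short, self-contained proof of their theorem in full generality. It uses Burkholder's method, with a state consisting of the current sum and the conditional *law* of the decoupled sum. No approximation of the process or of its filtration is needed.

## 1. Statement and background

Throughout, $X$ is a separable Banach space and $0<p<\infty$. Let $\mathcal M_p$ be the set of Borel probability measures on $X$ with finite $p$-th moment, with the $\sigma$-algebra generated by the maps $\nu\mapsto\nu(B)$, $B\in\mathcal B(X)$. Let $C_p$ be the set of continuous functions $\Psi:X^2\to\mathbb R$ such that, for some constant $C$,
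$$|\Psi(x,y)|\le C(1+\|x\|^p+\|y\|^p).$$

Fix $\mathcal P\subseteq\mathcal M_p$ with $\delta_0\in\mathcal P$. Its **extension** $\mathcal P_{p\text{-ext}}$ consists of all $\mu\in\mathcal M_p$ that are weak limits of a sequence $(\mu_j)$ of finite convolutions of members of $\mathcal P$ satisfying
$$\lim_{R\to\infty}\sup_j\int_{\|z\|\ge R}\|z\|^p\,\mu_j(dz)=0. \tag{1}$$

Let $(d_n)_{n=1}^N$ and $(e_n)_{n=1}^N$ be $X$-valued and adapted to a filtration $(\mathcal F_n)_{n=0}^N$. Write $\kappa_n$ for a regular conditional law of $d_n$ given $\mathcal F_{n-1}$. Following Kwapień and Woyczyński [KW], we call $(e_n)$ a **decoupled tangent sequence** of $(d_n)$ if there is a $\sigma$-algebra $\mathcal H\supseteq\sigma(d_1,\dots,d_N)$ such that the $e_n$ are conditionally independent given $\mathcal H$ and, for all $n$ and all Borel sets $B$,
$$\mathbb P(e_n\in B\mid\mathcal H)=\mathbb P(e_n\in B\mid\mathcal F_{n-1})=\kappa_n(B)\quad\text{a.s.}$$

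A **test pair** is a random variable $T=(S,S')$ distributed as
$$\Big(\sum_{n=1}^L 1_{A_{n-1}}\varphi_n,\ \sum_{n=1}^L 1_{A_{n-1}}\varphi_n'\Big). \tag{2}$$
Here $L\in\mathbb N$, the $\varphi_n$ are independent with laws in $\mathcal P$, the sequence $(\varphi_n')$ is an independent copy of $(\varphi_n)$, and $A_{n-1}\in\sigma(\varphi_1,\dots,\varphi_{n-1})$. In particular, $A_0\in\{\emptyset,\Omega\}$.

**Theorem** (Cox–Geiss [CG, Theorem 4.4]). *For $\Phi\in C_p$ the following are equivalent.*

**(i)** *On every filtered probability space, for every adapted sequence $(d_n)_{n=1}^N$ in $L^p(X)$ with $\kappa_n\in\mathcal P_{p\text{-ext}}$ a.s. for all $n$, and for every decoupled tangent sequence $(e_n)$ of $(d_n)$,*
$$\mathbb E\,\Phi\Big(\sum_{n=1}^N d_n,\sum_{n=1}^N e_n\Big)\le0.$$

**(ii)** *$\mathbb E\,\Phi(T)\le0$ for every test pair $T$.*

The statement in [CG] uses finitely supported infinite sequences. This is the same thing, since $\delta_0\in\mathcal P$ and $d_n=0$ forces $e_n=0$ a.s. The semicontinuous version [CG, Theorem 1] is deduced in Section 4. Numbering and comparisons refer to the 2018 arXiv text of [CG].

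### Previous work

The only proof of the theorem known to us is that of Cox and Geiss. It combines a factorization theorem for regular conditional probabilities [CG, Section 3] with two propositions and seven lemmas [CG, Appendix A]. It has three parts.

1. The factorization, which refines work of Montgomery-Smith [MS], is used to approximate $(d_n)$ by sequences with finitely many conditional laws. These are then rewritten in terms of independent variables on a larger space.
2. A general filtration is replaced by a natural one. This is done by discretizing the variables and simulating events on a divisible probability space, adapting an argument of Maurey [M].
3. The passage from $\mathcal P$ to $\mathcal P_{p\text{-ext}}$ is made by approximating the events $A_n$ by continuity sets and taking weak limits of the whole process.

For martingale transforms, one can reduce to the Haar system by representing martingale differences as blocks of a Haar series; see [M] and, recently, [KKN]. This does not give the theorem, because decoupling does not commute with taking blocks [CG, Section 1].

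### What is new

The contribution of this note is the proof. It replaces all three parts by a single one-step inequality, (4) below, obtained by concatenating finitely many test pairs.

The general scheme is Burkholder's [B1, B2]: take a supremum over simple processes, splice processes to get a concavity property, and conclude with a supermartingale. See [O] for an account and [FRS] for a version with abstract state variables. Concatenation by means of indicators also occurs in [CG, Appendix A].

The new ingredient is the choice of state. The usual state would be the pair of partial sums of $(d_n)$ and $(e_n)$. That choice fails here, because the best continuation would depend on the primed variables, which (2) forbids. We use instead
$$\big(d_1+\dots+d_n,\ \kappa_1*\dots*\kappa_n\big)\in X\times\mathcal M_p .$$

## 2. Standard facts

Besides basic measure theory, we use the following textbook facts. They hold for every $p>0$.

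**(A) Dominated convergence.** If $\Psi\in C_p$ and $\xi\in L^p(X^2)$, then $v\mapsto\mathbb E\,\Psi(v+\xi)$ belongs to $C_p$.

If $\xi_j\to\xi$ in $L^p$, then along a subsequence $\xi_j\to\xi$ a.s. and $\sup_j\|\xi_j\|\in L^p$; any subsequence with $\sum_j\mathbb E\|\xi_j-\xi\|^p<\infty$ will do. Consequently $\xi\mapsto\mathbb E\,\Psi(\xi)$ is continuous on $L^p(X^2)$.

**(B) Skorokhod representation** [K, Theorem 4.30]. If $\mu_j\to\mu$ weakly on $X$, then on some probability space there are random variables $Z_j\sim\mu_j$ and $Z\sim\mu$ with $Z_j\to Z$ a.s. If (1) holds, then also $Z_j\to Z$ in $L^p$, by uniform integrability.

**(C) Disintegration** [K, Theorems 6.3 and 6.4]. An $X$-valued random variable $d$ has a regular conditional law $\kappa$ given any sub-$\sigma$-algebra $\mathcal G$. If $h:\Omega\times X\to(-\infty,\infty]$ is $\mathcal G\otimes\mathcal B(X)$-measurable and $h(\cdot,d)$ has integrable negative part, then
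$$\mathbb E\,h(\cdot,d)=\mathbb E\int h(\cdot,z)\,\kappa(dz).$$

## 3. Proof of the theorem

For (i)$\Rightarrow$(ii), take data as in (2) and put
$$d_n=1_{A_{n-1}}\varphi_n,\quad e_n=1_{A_{n-1}}\varphi_n',\quad \mathcal F_n=\sigma(\varphi_i,\varphi_i':i\le n),\quad \mathcal H=\sigma(\varphi_1,\dots,\varphi_L).$$
Then $\kappa_n$ equals the law of $\varphi_n$ on $A_{n-1}$ and $\delta_0$ elsewhere, so $\kappa_n\in\mathcal P\subseteq\mathcal P_{p\text{-ext}}$. The variable $e_n$ has conditional law $\kappa_n$ given either $\mathcal F_{n-1}$ or $\mathcal H$, and the $e_n$ are independent given $\mathcal H$. Hence (i) applies and gives (ii).

Now assume (ii).

### Step 1. The value function

For a test pair $T=(S,S')$, a point $x\in X$ and a measure $\nu\in\mathcal M_p$, define
$$u_T(x,\nu)=\mathbb E\int\Phi(x+S,\,y+S')\,\nu(dy),\qquad U(x,\nu)=\sup_T u_T(x,\nu)\in(-\infty,\infty].$$
By (ii), and because $(0,0)$ is a test pair,
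$$U(0,\delta_0)\le0,\qquad U(x,\nu)\ge\int\Phi(x,y)\,\nu(dy). \tag{3}$$

The supremum can be taken over a fixed countable family. Indeed, $u_T$ depends only on the law of $T$, and every Borel law on $X^2$ is realized on $[0,1]$ with Lebesgue measure. So it suffices to consider the test pairs in the separable metric space $L^p([0,1];X^2)$. Choose a dense sequence $T_k=(S_k,S_k')$ among them, and write $u_k=u_{T_k}$. By (A), the map $T\mapsto u_T(x,\nu)$ is $L^p$-continuous for each $(x,\nu)$. Hence
$$U=\sup_{k\in\mathbb N}u_k .$$
Each $u_k$ has the form $\int G_k(x,y)\,\nu(dy)$ with $G_k\in C_p$, so it is jointly measurable in $(x,\nu)$. Therefore $U$ is jointly measurable.

### Step 2. The one-step inequality

**Lemma.** *For all $x\in X$, $\nu\in\mathcal M_p$ and $\mu\in\mathcal P_{p\text{-ext}}$,*
$$\int U(x+z,\,\nu*\mu)\,\mu(dz)\le U(x,\nu). \tag{4}$$

*Proof.* Fix $x$ and $\nu$. By (A), the functions
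$$\Psi_k(z,w)=\mathbb E\int\Phi(x+z+S_k,\ y+w+S_k')\,\nu(dy)$$
belong to $C_p$. By Fubini's theorem,
$$u_k(x+z,\nu*\mu)=\int\Psi_k(z,w)\,\mu(dw),$$
and this is a continuous, $\mu$-integrable function of $z$. By monotone convergence it suffices to prove, for each fixed $m$, that
$$J(\mu):=\int\Big[\max_{k\le m}\int\Psi_k(z,w)\,\mu(dw)\Big]\mu(dz)\le U(x,\nu). \tag{5}$$

*Finite convolutions.* Suppose that $\mu$ is the law of $Z=\xi_1+\dots+\xi_r$, where the $\xi_i$ are independent with laws in $\mathcal P$. Let $B_k$ be the set of $z$ for which $k$ is the first index attaining the maximum in (5). Then $B_1,\dots,B_m$ is a Borel partition of $X$.

For $k\le m$, let $(\varphi^k_n,A^k_{n-1})_{n\le L_k}$ be data representing $T_k$ as in (2). Realize these data and the $\xi_i$ on a product space, so that the list
$$\xi_1,\dots,\xi_r,\quad \varphi^1_1,\dots,\varphi^1_{L_1},\quad\dots,\quad\varphi^m_1,\dots,\varphi^m_{L_m}$$
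is independent. Take an independent primed copy of the whole list.

Attach the event $\Omega$ to each $\xi_i$, and the event $\{Z\in B_k\}\cap A^k_{n-1}$ to $\varphi_n^k$. Each event is determined by earlier members of the list. Thus (2) yields a test pair
$$T=(Z,Z')+\sum_{k=1}^m1_{B_k}(Z)\,\widetilde T_k ,$$
where $Z'=\xi_1'+\dots+\xi_r'$, each $\widetilde T_k$ has the law of $T_k$, and $Z,Z',\widetilde T_1,\dots,\widetilde T_m$ are independent. Therefore
$$U(x,\nu)\ge u_T(x,\nu)=\sum_{k=1}^m\mathbb E\big[1_{B_k}(Z)\,\Psi_k(Z,Z')\big]=\sum_{k=1}^m\int_{B_k}\int\Psi_k(z,w)\,\mu(dw)\,\mu(dz)=J(\mu).$$

*Limits.* Let $\mu\in\mathcal P_{p\text{-ext}}$, and let $\mu_j\to\mu$ be finite convolutions satisfying (1). By (B) and (A), after passing to a subsequence, there are $Z_j\sim\mu_j$ and $Z\sim\mu$ under some probability measure $Q$ such that $Z_j\to Z$ a.s. and $M=\sup_j\|Z_j\|\in L^p(Q)$. We have
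$$J(\mu_j)=\int\Big[\max_{k\le m}\int\Psi_k\big(Z_j(s),Z_j(t)\big)\,Q(dt)\Big]Q(ds).$$
The inner integrands are bounded in absolute value by a constant multiple of $1+M(s)^p+M(t)^p$. Dominated convergence, first in $t$ and then in $s$, gives $J(\mu_j)\to J(\mu)$. Since (5) holds for each $\mu_j$, it holds for $\mu$. $\square$

### Step 3. Iteration

Let $(d_n)$ and $(e_n)$ be as in (i). Redefine $\kappa_n$ to be $\delta_0$ on the $\mathcal F_{n-1}$-measurable null set where its $p$-th moment is infinite. Put $f_0=0$, $\nu_0=\delta_0$ and, for $n\ge1$,
$$f_n=d_1+\dots+d_n,\qquad g_n=e_1+\dots+e_n,\qquad \nu_n=\kappa_1*\dots*\kappa_n .$$
Then $\nu_n$ is an $\mathcal F_{n-1}$-measurable random element of $\mathcal M_p$. Also $f_n,g_n\in L^p$, since $e_i$ has the same law as $d_i$.

Conditioning on $\mathcal H$ gives, for Borel sets $D_0,\dots,D_n$,
$$\mathbb P(f_n\in D_0,\ e_1\in D_1,\dots,e_n\in D_n)=\mathbb E\Big[1_{D_0}(f_n)\prod_{i=1}^n\kappa_i(D_i)\Big].$$
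So the law of $(f_n,e_1,\dots,e_n)$ is $\mathbb E[\delta_{f_n}\otimes\kappa_1\otimes\dots\otimes\kappa_n]$. In particular,
$$\mathbb E\,\Phi(f_n,g_n)=\mathbb E\int\Phi(f_n,y)\,\nu_n(dy), \tag{6}$$
and both sides converge absolutely. By (3), it follows that $U(f_n,\nu_n)$ has integrable negative part.

Since $f_{n-1}$ and $\nu_n=\nu_{n-1}*\kappa_n$ are $\mathcal F_{n-1}$-measurable, we may apply (C) to $h(\omega,z)=U(f_{n-1}(\omega)+z,\nu_n(\omega))$. We then apply (4) at almost every $\omega$, with $\mu=\kappa_n(\omega)$. This gives
$$\mathbb E\,U(f_n,\nu_n)=\mathbb E\int U(f_{n-1}+z,\ \nu_{n-1}*\kappa_n)\,\kappa_n(dz)\le\mathbb E\,U(f_{n-1},\nu_{n-1}).$$
Combining this with (6) and (3), we obtain
$$\mathbb E\,\Phi(f_N,g_N)\le\mathbb E\,U(f_N,\nu_N)\le\dots\le U(0,\delta_0)\le0 .$$
This is (i). $\blacksquare$

## 4. Two consequences

**Corollary 1.** *Conditions (i) and (ii) hold if and only if there is a measurable function $U:X\times\mathcal M_p\to(-\infty,\infty]$ satisfying (3) and (4) for all $x\in X$, $\nu\in\mathcal M_p$ and $\mu\in\mathcal P_{p\text{-ext}}$.*

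*Proof.* Steps 1 and 2 construct such a function from (ii). Step 3 derives (i) using no other property of $U$. $\square$

The second consequence follows by monotone approximation, as in [CG, Section 4].

**Corollary 2.** *The theorem remains true for every lower semicontinuous $\Phi:X^2\to(-\infty,\infty]$ with $\Phi\ge-W$, where $W(x,y)=C(1+\|x\|^p+\|y\|^p)$ for some constant $C$.*

*Proof.* The proof of (i)$\Rightarrow$(ii) is unchanged. For the converse, the nonnegative lower semicontinuous function $\Phi+W$ is the increasing limit of bounded continuous functions $h_\ell$. Then $\Phi_\ell=h_\ell-W$ belongs to $C_p$, and $\Phi_\ell\uparrow\Phi$. If $\Phi$ satisfies (ii), then every $\Phi_\ell$ satisfies (ii), and hence (i). Monotone convergence gives (i) for $\Phi$. $\square$

To recover [CG, Theorem 1], let $R_1,R_2$ be bounded operators from $X$ into Banach spaces. Let $\underline\Psi_\lambda$ ($\lambda\in\Delta$) be lower semicontinuous and $\overline\Psi$ be upper semicontinuous. Assume that each of these functions maps $[0,\infty)$ to $[0,\infty)$ and is bounded by a constant multiple of $(1+t)^p$. Apply Corollary 2, for each $\lambda$, to
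$$\Phi(x,y)=\underline\Psi_\lambda(\|R_1x\|)-\overline\Psi(\|R_2y\|).$$
It follows that
$$\sup_{\lambda\in\Delta}\mathbb E\,\underline\Psi_\lambda(\|R_1f\|)\le\mathbb E\,\overline\Psi(\|R_2g\|)$$
holds for all $(f,g)=(\sum d_n,\sum e_n)$ as in (i) if and only if it holds for all test pairs $(f,g)$. Exchanging $x$ and $y$ in $\Phi$ gives the same statement for lower decoupling inequalities.
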